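\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mse}{\M_{\sigma}^{e}}
\newcommand{\Mst}{\M_{\sigma}^{(t)}}
\newcommand{\dbarm}{\bar d_{\M}}
\newcommand{\dbarom}{\bar d_{\Omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\title[Arcs of factors]{Arcs of factors and the ergodic measures of hereditary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Konieczny, Kupsa and Kwietniak: for a
shift space with a safe symbol, the ergodic measures of entropy at most $t$
form an arcwise connected set in the $d$-bar metric. We join each non-atomic
ergodic measure to a point mass by a geodesic made of its own factors, so
that ergodicity and the entropy bound are automatic. For a periodic measure
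we use factors of an adding machine.
\end{abstract}
\maketitle

A symbol is \emph{safe} for a shift space $X$ if overwriting any set of
coordinates of a point of $X$ with this symbol produces a point of $X$. The
main examples are the \emph{hereditary} shifts, which are the shifts over
$\{0,\ldots,n-1\}$ closed under decreasing coordinates. For these the symbol
$0$ is safe. Konieczny, Kupsa and Kwietniak \cite{KKK} proved that if $X$ has
a safe symbol and $t\ge0$, then the ergodic measures on $X$ of entropy at most
$t$ form an arcwise connected set in the $d$-bar metric. They deduced that
ergodic measures realize every entropy in $[0,h_{\mathrm{top}}(X)]$.

The plan in \cite{KKK}, which we keep, is to move an ergodic measure $\mu$ to
a point mass by erasing more and more symbols. The difficulty is to do so
without losing ergodicity or gaining entropy. In \cite{KKK} the coordinates to
be erased are selected by an irrational rotation disjoint from $\mu$, which is
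found by spectral theory, and the path of measures is obtained from a path of
generic points. The final remarks of \cite{KKK} point out that generic points
can be avoided by coupling $\mu$ with a rotation directly. One then still has
to produce an ergodic coupling and to bound its entropy. Erasing coordinates
independently, as in \cite[Section 3.2]{Krzywon}, preserves ergodicity but may
raise entropy, so it does not give the theorem for all $t$. Earlier examples of
$d$-bar connected sets of ergodic measures are due to Quas and \c{S}ahin
\cite{QS}.

Our observation is that a non-atomic measure needs no second system, because
each sequence can select its own coordinates for erasure. Regard $X$ as a
subset of $(0,1)$ and keep the symbol $x_j$ exactly when $\sigma^jx<\beta$.
The resulting measures are factors of $\mu$, so they are ergodic and have
entropy at most $h(\mu)$. A periodic measure is a factor of an adding machine,
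and we apply the same rule there. Distances along the path can be computed
exactly, so we also do without the theorem, used in \cite{KKK}, that pathwise
connected Hausdorff spaces are arcwise connected.

The whole proof consists of Lemma \ref{lem:extension} and the proof of Theorem
\ref{thm:arcwise}. As a by-product we get arcs of mixing measures (Corollary
\ref{cor:factors}). In Appendix \ref{sec:generic} we recover the refinement
about generic points that comes with the proof in \cite{KKK}.

The ingredients are classical. It is a commonplace of Ornstein theory that a
process depends $d$-bar continuously on the partition defining it, and
deforming a partition of a non-atomic space is the folklore way to find factors
of intermediate entropy. In the periodic case our path resembles the
Toeplitz-type paths in the full shift from \cite{BFK,DI}; see
\cite[Section 3]{ST}.

\section{Definitions}

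Let $\Omega=\{0,\ldots,n-1\}^\Z$ and let $\sigma$ be the left shift on
$\Omega$. A \emph{shift space} is a nonempty closed set $X\subset\Omega$ with
$\sigma X=X$. We write $\Mse(X)$ for its ergodic invariant Borel probability
measures, $h$ for Kolmogorov--Sinai entropy, and
\[
\Mst(X)=\{\mu\in\Mse(X):h(\mu)\le t\}.
\]
The \emph{$d$-bar metric} is
\[
\dbarm(\mu,\nu)=\inf_\eta\,\eta\{(x,y):x_0\ne y_0\},
\]
where $\eta$ ranges over the \emph{joinings} of $\mu$ and $\nu$, that is, the
$\sigma\times\sigma$-invariant measures with these marginals. An \emph{arc} is
a homeomorphic image of $[0,1]$, and a space is \emph{arcwise connected} if any
two distinct points are the ends of an arc in it.

By a \emph{system} $(Z,T,m)$ we mean a homeomorphism $T$ of a compact metric
space $Z$ together with an invariant Borel probability measure $m$. A
\emph{code} is a Borel map $\pi\colon Z\to X$ with
$\pi\circ T=\sigma\circ\pi$, and the measure $\pi_*m$ is then called a
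\emph{factor} of $m$. It is immediate from the definitions that a factor of an
ergodic measure is ergodic and that $h(\pi_*m)\le h(m)$.

\section{Arcwise connectedness}

We first dispose of atoms.

\begin{lem}\label{lem:extension}
For every $\mu\in\Mse(X)$ there are an ergodic system $(Z,T,m)$ and a
continuous code $\pi\colon Z\to X$ such that $Z\subset(0,1)$, the measure $m$
is non-atomic, $\pi_*m=\mu$, and $h(m)=h(\mu)$.
\end{lem}

\begin{proof}
If $\mu$ is non-atomic, take $(X,\sigma,\mu)$ and the identity map.

Otherwise $\mu$, being ergodic, is the uniform measure on the orbit of a point
$x$ with $\sigma^px=x$ for some $p\ge2$. Take the adding machine
$Z=\Z_p=\varprojlim\Z/p^k\Z$ with $Tz=z+1$ and the Haar measure $m$, and put
$\pi(z)=\sigma^{z\bmod p}x$. For each $k$ the map $T$ cyclically permutes the
residue classes modulo $p^k$, so every invariant measure gives each class mass
$p^{-k}$. Thus $m$ is non-atomic and is the only invariant measure, hence
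ergodic. The partitions into residue classes are $T$-invariant and increase to
the Borel $\sigma$-algebra, so $h(m)=0=h(\mu)$.

In both cases $Z$ is a compact space of sequences over a finite alphabet, so we
may identify it with a closed subset of a Cantor set in $(0,1)$.
\end{proof}

\begin{thm}[Konieczny--Kupsa--Kwietniak]\label{thm:arcwise}
Let $X$ be a shift space with a safe symbol, for example a hereditary shift.
Then the metric space $(\Mst(X),\dbarm)$ is arcwise connected for every
$t\ge0$.
\end{thm}

\begin{proof}
Call the safe symbol $0$, and let $\zero$ be the sequence of zeros. Given
$\mu\in\Mst(X)$, take $(Z,T,m)$ and $\pi$ from Lemma \ref{lem:extension}. For
$\beta\in[0,1]$ and $z\in Z$ put
\[
\pi_\beta(z)_j=
\begin{cases}
\pi(z)_j&\text{if }T^jz<\beta,\\
0&\text{otherwise.}
\end{cases}
\]
Since $0$ is safe, $\pi_\beta$ is a code with values in $X$. The measure
$\mu_\beta=(\pi_\beta)_*m$ is a factor of $m$, so it belongs to $\Mst(X)$.
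Moreover $\mu_0=\delta_\zero$ and $\mu_1=\mu$. As $m$ has no atoms, the
non-decreasing function
\[
F(\beta)=\mu_\beta\{x:x_0\ne0\}=m\{z:\pi(z)_0\ne0,\ z<\beta\}
\]
is continuous.

Let $\beta\le\gamma$. Every joining of $\mu_\beta$ and $\mu_\gamma$ gives the
set $\{x_0\ne y_0\}$ mass at least $F(\gamma)-F(\beta)$, because this set
contains $\{y_0\ne0\}\setminus\{x_0\ne0\}$. The joining
$(\pi_\beta,\pi_\gamma)_*m$ attains this bound, because
$\pi_\beta(z)_0\ne\pi_\gamma(z)_0$ exactly when $\pi(z)_0\ne0$ and
$\beta\le z<\gamma$. Therefore
\begin{equation}\label{eq:distance}
\dbarm(\mu_\beta,\mu_\gamma)=F(\gamma)-F(\beta).
\end{equation}
So $I_\mu=\{\mu_\beta:0\le\beta\le1\}$ is an isometric copy of the interval
$[0,F(1)]$, with ends $\delta_\zero$ and $\mu$.

Now let $\mu,\nu\in\Mst(X)$ be distinct. The set $I_\nu$ is compact and
contains $\delta_\zero$. Hence we can follow $I_\mu$ from $\mu$ to its first
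point lying in $I_\nu$, and then follow $I_\nu$ from that point to $\nu$. The
two pieces have only that point in common, so their union is an arc from $\mu$
to $\nu$.
\end{proof}

For non-atomic measures the proof gives more.

\begin{cor}\label{cor:factors}
Let $X$ have a safe symbol and let $\mu,\nu\in\Mse(X)$ be distinct and
non-atomic. Then they are joined by a $\dbarm$-arc each point of which is a
factor of $\mu$ or of $\nu$. In particular, if both measures are weakly mixing,
or both are mixing, then so is every measure on this arc.
\end{cor}

\begin{proof}
Here $I_\mu$ is built with $m=\mu$ and $I_\nu$ with $m=\nu$. Weak mixing and
mixing pass to factors.
\end{proof}

\section{Final remarks}

A periodic measure has only finitely many factors on $X$, so the passage to an
extension in Lemma \ref{lem:extension} cannot be omitted.

We never used the invertibility of $\sigma$, and the proof applies as it stands
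to one-sided shifts. It also applies to $\Z^d$-shifts with a safe symbol. There
an ergodic measure with an atom is carried by a finite orbit whose points are
fixed by $p\Z^d$ for some $p\ge2$, so it is a factor of the translation action
on $(\Z_p)^d$.

\appendix
\section{Generic points}\label{sec:generic}

This appendix is not needed for Theorem \ref{thm:arcwise}. Its purpose is to
show that the single orbit information obtained in \cite{KKK} is not lost.

A point $z$ is \emph{generic} for $m$ if its empirical measures
$\frac1N\sum_{j=0}^{N-1}\delta_{T^jz}$ converge to $m$ in the weak$^*$
topology. By the portmanteau theorem, the orbit of such a point visits a Borel
set $B$ with frequency $m(B)$ whenever $m(\partial B)=0$. For $x,y\in\Omega$
let
\[
\dbarom(x,y)=\limsup_{N\to\infty}\frac1N\,\bigl|\{1\le j\le N:x_j\ne y_j\}\bigr|.
\]
Identifying points of $X$ at $\dbarom$-distance zero gives the
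\emph{Besicovitch space} of $X$.

\begin{thm}\label{thm:generic}
Let $0$ be safe for $X$ and let $x\in X$ be generic for $\mu\in\Mst(X)$. The
path $(\mu_\beta)$ in the proof of Theorem \ref{thm:arcwise} can be chosen so
that there are points $x^\beta\in X$, generic for $\mu_\beta$, with
$x^0=\zero$, $x^1=x$ and
\[
\dbarom(x^\beta,x^\gamma)=\dbarm(\mu_\beta,\mu_\gamma)
\qquad\text{for all }\beta,\gamma\in[0,1].
\]
Consequently, the generic points of measures in $\Mst(X)$ form an arcwise
connected subset of the Besicovitch space of $X$.
\end{thm}

\begin{proof}
We first find a system as in Lemma \ref{lem:extension} which has a generic
point $z$ with $\pi(z)=x$. If $\mu$ is non-atomic, take $z=x$. Suppose that
$\mu$ is carried by an orbit $O$ with $p$ elements. Since $x$ need not lie in
$O$, we now take $Z=X\times\Z_q$ with $q=p+1$ and $T(y,a)=(\sigma y,a+1)$. Let
$\pi$ be the projection to $X$, and let $m$ be the product of $\mu$ and the
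Haar measure. As $p$ and $q$ are coprime, $T$ cyclically permutes the $pq^k$
sets $\{y\}\times(r+q^k\Z_q)$ with $y\in O$ and $0\le r<q^k$. As in Lemma
\ref{lem:extension}, it follows that $m$ is non-atomic, has zero entropy, and
is the only invariant measure on $O\times\Z_q$, hence ergodic. Every limit
point of the empirical measures of $z=(x,0)$ is invariant and projects to
$\mu$. It is therefore carried by $O\times\Z_q$ and equals $m$, so $z$ is
generic. We embed $Z$ in $(0,1)$ as before.

Put $x^\beta=\pi_\beta(z)$. Let $C$ be a cylinder determined by a finite set
$J$ of coordinates. Since $\pi$ is continuous, every boundary point $w$ of
$\pi_\beta^{-1}C$ in $Z$ satisfies $T^jw=\beta$ for some $j\in J$. This
boundary is thus finite, hence $m$-null, and the orbit of $x^\beta$ visits $C$
with frequency $m(\pi_\beta^{-1}C)=\mu_\beta(C)$. So $x^\beta$ is generic for
$\mu_\beta$.

For $\beta\le\gamma$ we have $x^\beta_j\ne x^\gamma_j$ exactly when $T^jz$ lies
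in $\{w:\pi(w)_0\ne0,\ \beta\le w<\gamma\}$. This set has at most two boundary
points in $Z$, and its measure is $\dbarm(\mu_\beta,\mu_\gamma)$ by
\eqref{eq:distance}. This proves the distance formula. The points $x^\beta$
thus form an isometric copy of an interval in the Besicovitch space, with ends
$\zero$ and $x$. Two such intervals are combined as in the last paragraph of
the proof of Theorem \ref{thm:arcwise}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFK}
F.~Blanchard, E.~Formenti and P.~K\r{u}rka,
\emph{Cellular automata in the Cantor, Besicovitch, and Weyl topological
spaces}, Complex Systems \textbf{11} (1997), 107--123.

\bibitem{DI}
T.~Downarowicz and A.~Iwanik,
\emph{Quasi-uniform convergence in compact dynamical systems},
Studia Math. \textbf{89} (1988), 11--25.

\bibitem{KKK}
J.~Konieczny, M.~Kupsa and D.~Kwietniak,
\emph{Arcwise connectedness of the set of ergodic measures of hereditary
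shifts}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3425--3438;
arXiv:1610.00672.

\bibitem{Krzywon}
{\L}.~Krzywo\'n,
\emph{Entropy density of ergodic nonadapted measures for Markov interval maps},
preprint (2026), arXiv:2602.18366.

\bibitem{QS}
A.~Quas and A.~\c{S}ahin,
\emph{Entropy gaps and locally maximal entropy in $\Z^d$ subshifts},
Ergodic Theory Dynam. Systems \textbf{23} (2003), 1227--1245.

\bibitem{ST}
V.~Salo and I.~T\"orm\"a,
\emph{Geometry and dynamics of the Besicovitch and Weyl spaces} (2012),
arXiv:1204.5371.

\end{thebibliography}

\end{document}
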